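# Cantor Julia sets for uniformly quasiregular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Branner–Hubbard criterion for uniformly quasiregular maps of $S^n$. If the critical puzzle pieces satisfy a finiteness condition, and the degrees of the persistent critical components have product at most $2^{n-1}$, then the Julia set is a Cantor set if and only if no critical component is periodic. In every dimension $n\ge3$ we also construct a uniformly quasiregular map whose Julia set is a Cantor set containing a recurrent branch point.

## 1. Introduction

### 1.1. Statement of the results

Branner and Hubbard [BH] showed that a cubic polynomial with one escaping critical point has a Cantor Julia set unless the other critical point lies in a periodic component of the filled Julia set. Qiu and Yin [QY] and Kozlovski and van Strien [KS] extended this to all polynomials.

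In higher dimensions the role of rational maps is played by uniformly quasiregular (UQR) maps. Fletcher and Vellis [FV2, §2.6] point out that for $n\ge3$ no criterion of this kind is known, nor any UQR map whose Julia set is a Cantor set meeting the branch set. We provide both.

Let $f:S^n\to S^n$, $n\ge2$, be a UQR map of degree at least two. Assume that there is a bounded domain $U\subset\mathbb R^n$ with $f^{-1}(\overline U)\subset U$; for a polynomial, any large disk will do. Put $K_f=\bigcap_k f^{-k}(U)$.

The components of $f^{-k}(U)$ are the *pieces of depth $k$*. For a component $X$ of $K_f$, let $P_k(X)$ be the piece of depth $k$ containing it, and set
$$
\deg X=\min_{k\ge1}\deg\big(f|P_k(X)\big),\qquad \delta_k(X)=\deg\big(f^k|P_k(X)\big).
$$
A piece of positive depth is *critical* if $f$ is not injective on it. A component $c$ is *critical* if $\deg c\ge2$, and a critical component is *persistent* if $\delta_k(c)\to\infty$.

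We call $f$ *tame* if it has finitely many critical components and every sufficiently deep critical piece contains one of them. Polynomials are always tame. For a tame map, let $D$ be the product of the degrees of the persistent critical components, with $D=1$ if there are none.

**Theorem A.** *Let $f$ be tame, with $D\le2^{n-1}$. Then a component of $K_f$ is a point if and only if its forward orbit contains no periodic critical component. In particular, the Julia set $J(f)$ is a Cantor set if and only if no critical component is periodic.*

The theorem rests on the following bound for the growth of degrees, which holds for every value of $D$.

**Theorem B.** *Let $f$ be tame, and let $X$ be a component of $K_f$ whose orbit contains no periodic critical component. If $\alpha>0$ and $D^\alpha\le2$, then*
$$
\sum_k\delta_k(X)^{-\alpha}=\infty .
$$

Our last result shows that Cantor Julia sets can contain branch points, even recurrent ones.

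**Theorem C.** *For every $n\ge3$ there is a tame UQR map $f:S^n\to S^n$ with $f^{-1}(\infty)=\{\infty\}$ whose Julia set is a Cantor set containing exactly one branch point. This point has local index $2^{n-1}$, and it is recurrent and not periodic.*

### 1.2. Techniques

The proof of Theorem A has a combinatorial part and an analytic part.

Puzzle pieces, their children, and the use of a divergent series of moduli all come from [BH]. With one critical point, the argument there finds two children for each critical piece. With several critical points, related constructions appear in [KSS], [QY] and [KS]. We show that the tree of children must branch before any critical component is repeated along it. Thus doubling the number of pieces costs a factor of at most $D$ in degree.

On the analytic side, a map of degree $\delta$ in dimension $n$ divides a modulus by only about $\delta^{1/(n-1)}$. This is the source of the bound $2^{n-1}$. For $n=2$ it gives the range treated in [BH].

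Earlier constructions of Cantor Julia sets in higher dimensions, such as [IM], [FW] and [FV1], place the whole branch set in an attracting basin. An orbit then meets the non-conformal part of the map in a controlled way. Near a recurrent branch point, orbits cross the non-conformal part arbitrarily many times. We arrange that these crossings compose to an iterate of Mayer's power map [M], which has bounded dilatation. As in the conformal trap method of [IM], the map is made conformal near the rest of the Julia set.

Theorem A falls short of the full analogue of [QY] and [KS], since it leaves open the case $D>2^{n-1}$. In the plane, that case relies on the Covering Lemma of [KL]. Also, the branch point in Theorem C is not persistent. We do not know whether a Cantor Julia set in dimension $n\ge3$ can contain a persistent one.

### 1.3. Terminology and notation

A continuous map $g\in W^{1,n}_{\rm loc}$ is *$Q$-quasiregular* if $|Dg|^n\le Q\,J_g$ almost everywhere. A map is *UQR* if all its iterates are $Q$-quasiregular for a single $Q$. Its Julia set is the set where the iterates fail to be normal.

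We use the basic theory in [R]. Non-constant quasiregular maps are open, discrete and sense-preserving, and they satisfy the chain rule almost everywhere and the change of variables formula. The degree of a proper quasiregular map between domains is the sum of the local indices over any fiber. A family of $Q$-quasiregular maps omitting a fixed ball is normal.

The open unit ball is denoted by $\mathbb B$. A *homothety* is a map $x\mapsto\lambda x+y$ with $\lambda>0$.

## 2. The tree of children

### 2.1. The puzzle

There are finitely many pieces of each depth, and any two pieces are nested or disjoint. A piece of depth $k+1$ is compactly contained in a piece of depth $k$, and $f$ maps it properly onto a piece of depth $k$. Hence every component of $K_f$ satisfies
$$
X=\bigcap_kP_k(X)=\bigcap_k\overline{P_k(X)},
$$
and $X_t=f^t(X)$ is again a component. For a piece $V$ of depth $k$ we write $\delta(V)=\deg(f^k|V)$. A *visit* to $V$ is a time $t$ with $X_t\subset V$.

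For the rest of this section, $f$ and $X$ are as in Theorem B. We may assume that
$$
\delta_k(X)\to\infty, \tag{2.1}
$$
since otherwise the series diverges for every $\alpha$.

Let $\Omega$ be the set of critical components $c$ such that every piece $P_k(c)$ is visited infinitely often. Replace $X$ by a forward iterate, and replace $U$ by $f^{-k_0}(U)$ for a large $k_0$, so that there may be several pieces of depth $0$. These changes shift the depths and alter the degrees $\delta$ by bounded factors. By tameness, we can arrange the following for all $k\ge1$:

- The critical pieces of depth $k$ are exactly the pieces $P_k(c)$ with $c$ critical. They are distinct for distinct $c$, and $\deg(f|P_k(c))=\deg c$.
- If $c$ is critical and $c\notin\Omega$, then $P_k(c)$ is never visited.

Put
$$
\mathcal N=\{P_k(c):c\in\Omega,\ k\ge1\},\qquad b=\#\Omega,\qquad D_\Omega=\prod_{c\in\Omega}\deg c .
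$$
By (2.1), $\Omega$ is non-empty.

### 2.2. First landings

Let $V\in\mathcal N$ have depth $k$, and let $t$ be the first visit to $V$. Set $\widehat V=P_{k+t}(X)$, so that $f^t(\widehat V)=V$.

**Lemma 2.1.** *We have $\delta(\widehat V)\le D_\Omega\,\delta(V)$. The map $V\mapsto\widehat V$ is at most $(b+1)$-to-one.*

*Proof.* Put $V_j=f^j(\widehat V)$. Suppose that $V_i$ and $V_j$ intersect, where $i<j<t$. Then $X_i\subset V_i\subset V_j$, so $X_{i+t-j}\subset V$. This contradicts the choice of $t$.

Thus $V_0,\dots,V_{t-1}$ are disjoint, and each critical component lies in at most one of them. This gives the bound on the degree. It also shows that $V$ is among the first $b+1$ critical pieces in the forward orbit of $\widehat V$. ∎

**Corollary 2.2.** *Every $c\in\Omega$ is persistent. Hence $D_\Omega\le D$.*

*Proof.* For $V=P_k(c)$, the piece $\widehat V$ contains $X$ and has depth at least $k$. By (2.1), $\delta_k(c)\ge\delta(\widehat V)/D_\Omega\to\infty$. ∎

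### 2.3. Children

Let $t$ be any visit to a piece $V\in\mathcal N$ of depth $k$. Consider the pullbacks $P_{k+t-j}(X_j)$ for $0\le j<t$. If one of them is critical, the last critical one, $W$, is the *predecessor* of this visit.

In that case $W\in\mathcal N$, the piece $V$ is the first critical piece among $f(W),f^2(W),\dots$, and
$$
\delta(W)=\deg(f|W)\,\delta(V). \tag{2.2}
$$
We call $W$ a *child* of $V$ if it is the predecessor of infinitely many visits to $V$. A piece has at most one parent and is deeper than its parent, so $\mathcal N$ is a forest.

**Lemma 2.3.** *All but finitely many visits to $V\in\mathcal N$ have a child of $V$ as predecessor. In particular, $V$ has a child.*

*Proof.* If the visit $t$ has no predecessor, then $\delta_{k+t}(X)=\delta(V)$. By (2.1), this happens for only finitely many $t$.

By (2.2), every predecessor $W$ satisfies $\delta(W)\le D_\Omega\,\delta(V)$. By Corollary 2.2, only finitely many pieces of $\mathcal N$ satisfy this bound. Those that are not children account for finitely many visits. ∎

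### 2.4. Branching

**Lemma 2.4.** *Let $V^0,\dots,V^r\in\mathcal N$, where $V^{i+1}$ is the only child of $V^i$ for each $i<r$. Then these pieces contain pairwise different critical components.*

*Proof.* Suppose not. After shortening the chain, we may assume that $r\ge1$ and that $V^0$ and $V^r$ contain the same critical component $c$. Then $V^r\subset V^0$ and $f^p(V^r)=V^0$, where $p$ is the difference of their depths.

Let $\mathcal T$ be the set of visits to $V^0$. Applying Lemma 2.3 $r$ times, we see that for every large $t\in\mathcal T$, the time $t-p$ is a visit to $V^r$, and so belongs to $\mathcal T$. Consequently, a residue class modulo $p$ either meets $\mathcal T$ in a finite set or has all its large elements in $\mathcal T$. It follows that for all large $t\in\mathcal T$,
$$
X_t\subset E:=\{x:\ f^{pm}(x)\in V^r\text{ for all }m\ge0\}. \tag{2.3}
$$
Note that $E\subset K_f$. We will show that $E=c$.

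For $0\le i\le p$, put
$$
W_i=f^i(V^r),\qquad E_i=W_i\cap f^{-(p-i)}(E).
$$
Then $E_0=E_p=E$ and $f(E_i)\subset E_{i+1}$.

Suppose that $W_i$, with $i<p$, contains a critical component $c'$. Then $W_i$ is one of the pieces $V^j$, so $c'\in\Omega$. We claim that $c'\subset E_i$. Indeed, if $t$ is a late visit to $W_i$, then $t+p-i\in\mathcal T$, so $X_t\subset E_i$ by (2.3). Every piece around $c'$ receives such visits. Moreover, each single condition $f^{p-i+pm}(x)\in V^r$ depends only on the piece of a certain finite depth that contains $x$. This proves the claim. In particular, $c\subset E$.

Next we show by induction on $m$ that each $E_i$ lies in a single piece of depth $m$. This is clear when $m$ is at most the depth of $W_i$. For the remaining cases, let $i<p$, and suppose that $E_{i+1}$ lies in a piece $R\subset W_{i+1}$ of depth $m-1$. Then $E_i\subset W_i\cap f^{-1}(R)$. The latter set is a union of pieces of depth $m$ whose degrees add up to $\deg(f|W_i)$.

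- If $W_i$ is not critical, there is only one such piece.
- If $W_i$ contains the critical component $c'$, then $P_m(c')$ is one of these pieces, because $c'\subset E_i$. It has the full degree $\deg c'$, so it is the only one.

Since $E_p=E_0$, this completes the induction.

Hence $E=c$. By (2.3), $X_t=X_{t+p}=c$ for large $t\in\mathcal T$. So the orbit of $X$ contains a periodic critical component, contrary to our assumption. ∎

### 2.5. Proof of Theorem B

Call a piece of $\mathcal N$ a *fork* if it has at least two children. Start at any piece of $\mathcal N$ and keep passing to the only child. By Lemmas 2.3 and 2.4, we reach a fork after finitely many steps.

Now let $V$ be a fork, and start this process at one of its children. The pieces along the way, including the final fork $V'$, contain different critical components. By (2.2) and Corollary 2.2,
$$
\delta(V')\le D\,\delta(V).
$$

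Fix a fork $V_*$. Repeating this construction with two children of each fork, we obtain a binary tree of distinct pieces. Its $j$-th generation consists of $2^j$ pieces with $\delta\le D^j\delta(V_*)$. By Lemma 2.1,
$$
\sum_k\delta_k(X)^{-\alpha}
\ \ge\ \frac{D^{-\alpha}}{b+1}\sum_{V\in\mathcal N}\delta(V)^{-\alpha}
\ \ge\ \frac{\big(D\,\delta(V_*)\big)^{-\alpha}}{b+1}\sum_{j\ge0}\Big(\frac2{D^\alpha}\Big)^j=\infty .
$$
∎

## 3. The Series Law and the criterion

We need three known facts.

**Loewner's Theorem** [L]. *If $X$ is a non-degenerate continuum in a bounded domain $U\subset\mathbb R^n$, then $\int|\nabla v|^n$ has a positive lower bound over all continuous $v\in W^{1,n}$ with compact support in $U$ and $v=1$ on $X$.*

**Local Hölder Estimate** [R, Theorem III.4.7]. *If a non-constant $Q$-quasiregular map $g$ has local index $i$ at $x_0$, then $|g(x)-g(x_0)|=O(|x-x_0|^\mu)$ as $x\to x_0$, where $\mu=i^{1/(n-1)}/Q$.*

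**Perfectness** (see [FN]). *The Julia set of a UQR map of degree at least two has no isolated points.*

The next lemma is the series law for conformal capacity, in a form that requires nothing about the topology of the pieces.

**Lemma 3.1.** *If $\sum_k\delta_k(X)^{-1/(n-1)}=\infty$, then $X$ is a point.*

*Proof.* Let all iterates of $f$ be $Q$-quasiregular. Choose a smooth function $u$ with compact support in $U$ and $u=1$ on $f^{-1}(U)$, and put $I=\int|\nabla u|^n$.

Write $P_k=P_k(X)$ and $\delta_k=\delta_k(X)$. Define $u_k=u\circ f^k$ on $P_k$, and $u_k=0$ elsewhere. Since $f^k:P_k\to U$ is proper, $u_k$ has compact support in $P_k$. It equals $1$ on $P_{k+1}$. By the change of variables formula,
$$
\int|\nabla u_k|^n\le Q\int_{P_k}\big(|\nabla u|^n\circ f^k\big)\,J_{f^k}\le Q\,I\,\delta_k .
$$

Put
$$
s_N=\sum_{k\le N}\delta_k^{-1/(n-1)},\qquad v_N=\frac1{s_N}\sum_{k\le N}\delta_k^{-1/(n-1)}u_k .
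$$
Then $v_N=1$ on $X$. The gradients $\nabla u_k$ are carried by the disjoint sets $P_k\smallsetminus P_{k+1}$, so
$$
\int|\nabla v_N|^n\le Q\,I\,s_N^{-n}\sum_{k\le N}\delta_k^{\,1-n/(n-1)}=Q\,I\,s_N^{1-n}\longrightarrow0 .
$$
By Loewner's Theorem, $X$ is a point. ∎

The converse direction is the observation from [HMM] that a periodic branch point of a UQR map is superattracting.

**Lemma 3.2.** *A periodic critical component is not a point.*

*Proof.* Suppose that $\{c\}$ is a critical component of period $p$. The pieces around $c$ shrink to $c$, so the local index of $f$ at $c$ is at least $2$. Hence the local index of $f^{pm}$ at $c$ is at least $2^m$.

For large $m$, the Local Hölder Estimate applies to $f^{pm}$ with $\mu>1$. So $f^{pm}$ maps a small ball around $c$ into itself. This ball lies in $K_f$, a contradiction. ∎

**Proof of Theorem A.** If the orbit of $X$ contains no periodic critical component, apply Theorem B with $\alpha=1/(n-1)$, and then Lemma 3.1. If the orbit does contain one, then some image of $X$ is non-degenerate by Lemma 3.2, and hence so is $X$.

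For the last assertion we check that $J(f)=\partial K_f$. On the interior of $K_f$, the iterates omit the complement of $U$. Near a point outside $K_f$, all high iterates omit $f^{-1}(U)$. At a point of $\partial K_f$ equicontinuity fails, because its orbit stays in the compact set $f^{-1}(\overline U)\subset U$ while nearby orbits leave $U$.

If all components of $K_f$ are points, then $J(f)=K_f$ is compact, totally disconnected and perfect. Conversely, if $J(f)$ is a Cantor set, then its complement is connected. So $K_f=J(f)$, and all components of $K_f$ are points. ∎

## 4. A recurrent branch point

In this section $n\ge3$ and $d=2^{n-1}$. We identify every round ball with $\mathbb B$, and its boundary with $\partial\mathbb B$, by the unique homothety between them. We use the following standard result.

**Disk Theorem** [H, Chapter 8, §3]. *Any two smooth sense-preserving embeddings of a finite disjoint union of closed $n$-balls into a domain of $\mathbb R^n$ differ by a compactly supported diffeomorphism of that domain.*

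### 4.1. The power map

We recall the construction of [M]. For $y\in[0,1]^{n-1}$, put $w=2y-(1,\dots,1)$, and let $h(y)$ be the unit vector in the direction of $(w,\,1-\max_i|w_i|)$. This defines a bi-Lipschitz map of the cube onto a hemisphere. Extend it to $h:\mathbb R^{n-1}\to\partial\mathbb B$ by reflecting in the faces of the cubes and in the equator.

The Zorich map $Z(y,t)=e^th(y)$ is quasiregular for a suitable orientation of its domain. Its fibers are the orbits of the group $\Gamma$ of even words in these reflections. The formula
$$
F\circ Z(y,t)=Z(2y,2t)
$$
defines a UQR map $F$ of degree $d$. It has the form $F(x)=|x|^2L(x/|x|)$, where $L$ is a self-map of $\partial\mathbb B$.

The hyperplanes $y_i\in\mathbb Z$ and $y_i\pm y_j\in\mathbb Z$, $i\ne j$, cut $\mathbb R^{n-1}$ into open *chambers*. On each chamber, $h$ is the restriction of a smooth embedding of a neighborhood of the closed chamber. Doubling maps the union of these hyperplanes into itself, so multiplication by $2^{-r}$ maps every chamber into a chamber.

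Fix a chamber $\Delta$, and let $\Sigma=Z(\Delta\times\mathbb R)$. The map $F^r$ is a trivial covering over this open cone. Its inverse branches are the smooth maps
$$
Z\circ2^{-r}\circ\gamma\circ\big(Z|\Delta\times\mathbb R\big)^{-1},\qquad\gamma\in\Gamma. \tag{4.1}
$$

### 4.2. Tiles and their lifts

A *tile* is a finite family of open round balls, called *holes*, whose closures are disjoint and lie in $\mathbb B$. One hole is *marked*, and the others are *side holes*. The *shell* of the tile is $\overline{\mathbb B}$ minus the marked hole. Its *body* is $\overline{\mathbb B}$ minus all the holes.

**Lemma 4.1.** *For every tile $y$ there are tiles $y^{(0)}=y,\ y^{(1)},\ y^{(2)},\dots$ and continuous maps*
$$
q_r:\operatorname{shell}(y^{(r)})\to\operatorname{shell}(y^{(r-1)}),\qquad r\ge1,
$$
*proper of degree $d$ between the interiors, with the following properties.*

1. *On both boundary spheres, $q_r$ equals $L$.*
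2. *The preimages of the side holes are exactly the side holes, and $q_r$ is a homothety on each of them.*
3. *The maps $q_r$ and $q_1\circ\dots\circ q_r$ are quasiregular, with dilatation bounded independently of $r$.*

*Proof.* Enlarge each side hole $H$ to a concentric ball $H'$, keeping all closures disjoint from each other and from the closed marked hole, and inside $\mathbb B$. By the Disk Theorem there is a diffeomorphism $\Theta$ of $\overline{\mathbb B}$ such that:

- $\Theta$ is the identity near $\partial\mathbb B$;
- $\Theta$ maps $\frac12\overline{\mathbb B}$ onto the closed marked hole by a homothety;
- $\Theta^{-1}(\overline{H'})\subset\Sigma$ for every side hole $H$.

Let $A_r=\{2^{-1/2^r}\le|x|\le1\}$. Then $\Theta\circ F^r$ maps $A_r$ onto the shell of $y$. For $r\ge1$, consider its inverse branches $g:\overline{H'}\to A_r$. For fixed $r$ they have disjoint images.

*Claim.* Each $g$ can be changed on a compact subset of $H'$ to an embedding $\tilde g$ with the same image which is a homothety on $\overline H$. The dilatation of $\tilde g$ can be bounded independently of $r$ and $g$.

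To prove this, let $x_0$ be the center of $H$, and normalize $g$ to $2^r\big(g-g(x_0)\big)$. For each $r$ there are finitely many branches. By (4.1), every sequence of normalized branches with $r\to\infty$ has a subsequence converging in $C^1(\overline{H'})$. The limit is the fixed embedding $(Z|\Delta\times\mathbb R)^{-1}\circ\Theta^{-1}$ followed by an invertible affine map. Thus the normalized branches lie in a $C^1$-compact family of smooth sense-preserving embeddings.

For a single member $g_0$ of this family, the Disk Theorem, applied in $g_0(H')$, gives a modification $\tilde g_0$. Let $\chi$ be a smooth function that equals $1$ near $\partial H'$, and vanishes on $\overline H$ and wherever $\tilde g_0\ne g_0$. For $g$ close to $g_0$, the map
$$
\tilde g=\tilde g_0+\chi\,(g-g_0)
$$
is $C^1$-close to $\tilde g_0$. Hence it is an embedding with comparable dilatation. It agrees with $g$ near $\partial H'$, and so has the same image. Finitely many such neighborhoods cover the family, which proves the claim.

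For $r\ge1$, let $\varphi_r:A_r\to A_r$ equal $\tilde g\circ g^{-1}$ on each set $g(H')$, and the identity elsewhere. Let $\varphi_0=\Theta|A_0$. These homeomorphisms are uniformly quasiconformal.

For $r\ge1$, define $y^{(r)}$ to have shell $A_r$ and side holes $\tilde g(H)$, and put
$$
q_r=\varphi_{r-1}\circ F\circ\varphi_r^{-1}.
$$
Property (1) is immediate. We have $q_1\circ\dots\circ q_r=\Theta\circ F^r\circ\varphi_r^{-1}$, which gives (3). The preimage of $H$ under this composition is the union of the holes $\tilde g(H)$, and on each of them the composition is the homothety $\tilde g^{-1}$. Comparing levels $r$ and $r-1$ gives (2). ∎

### 4.3. The map outside the critical ball

Take a tile $y$ whose only side hole is $\frac12\mathbb B$. Extend its map $q_1$ into the marked hole by a copy of $F$. This gives a map $g_1:\overline{\mathbb B}\to\overline{\mathbb B}$ for which $g_1^{-1}(\frac12\mathbb B)$ consists of $d$ round balls.

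Mark one of these balls, and call the resulting tile $z$. Let $g_2$ be the map $q_1$ for $z$. Put $a=z^{(1)}$, and let $C$ be the marked hole of $a$. Define
$$
f=2\,(g_1\circ g_2)\ \text{ on }\overline{\mathbb B}\smallsetminus C,\qquad f=2\,(F\circ F)\ \text{ outside }\mathbb B .
$$
The two formulas agree on $\partial\mathbb B$, and $f$ has the following properties:

- it maps each of the $d(d-1)$ side holes of $a$ onto $\mathbb B$ by a homothety;
- it maps $\partial C$ onto $\partial\mathbb B$ by $L$;
- it maps the body of $a$ into the complement of $\mathbb B$.

Outside $\mathbb B$ we have $|f(x)|=2|x|^4$. The iterates of $f$ there are scalar multiples of iterates of $F$, so they are uniformly quasiregular.

### 4.4. The map inside the critical ball

Choose two side holes $S$ and $S'$ of $a$. We use three tiles:

- the tile $a$;
- the tile $s$, which has the same holes as $a$, but with $S$ marked;
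- the tile $e$, which has the same holes as $s^{(1)}$, but with one of the preimages of $S'$ marked.

Fix lifts of these three tiles as in Lemma 4.1, and regard $a^{(r)},s^{(r)},e^{(r)}$, $r\ge0$, as letters. For a word $w$, let $w^+$ be obtained by raising every superscript by one. Define
$$
w_1=\text{the empty word},\qquad w_{j+1}=w_j\;s\;a\;w_j^+\;e .
$$
Let $\sigma=\sigma_0\sigma_1\dots$ be the limit of these words, and let $\tau=a\,\sigma^+$. Thus $\tau_0=a$ and $\tau_k=\sigma_{k-1}^+$ for $k\ge1$.

The word $\sigma$ determines a nest of round balls. Put $R_0=\mathbb B$, place a homothetic copy of $\sigma_k$ in $R_k$, and let $R_{k+1}$ be its marked hole. In the same way, $\tau$ determines a nest
$$
C_0=\mathbb B\supset C_1=C\supset C_2\supset\cdots.
$$
The letter $s$ occurs infinitely often in $\sigma$, and $s^{(1)}$ occurs infinitely often in $\tau$. So the two nests shrink to points, which we call $v$ and $c$ respectively.

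For $k\ge1$, write $\tau_k=y^{(r)}$, so that $\sigma_{k-1}=y^{(r-1)}$. Define
$$
f:\overline{C_k}\smallsetminus C_{k+1}\to\overline{R_{k-1}}\smallsetminus R_k
$$
to be the map $q_r$ of the tile $y$. Finally, put $f(c)=v$.

By Lemma 4.1(1), $f$ is continuous. Only three base tiles are involved, so by Lemma 4.1(3) its dilatation is bounded. Round spheres and single points are removable for continuous quasiregular maps. Hence $f:S^n\to S^n$ is quasiregular. Clearly $f^{-1}(\overline{\mathbb B})\subset\mathbb B$, and we take $U=\mathbb B$.

### 4.5. Returns

The word $\sigma$ is a concatenation of *blocks*, each of the form $s$ or $a\,w_j^+e$.

**Lemma 4.2.** *If a block starts at position $k$, then $f^k$ maps $R_k$ onto $\mathbb B$ by a homothety.*

*Proof.* This is true for $k=0$. Assume it for all block starts up to $k$.

If the block at $k$ is $s$, then $f^k(R_{k+1})=S$, and the assertion follows for $k+1$.

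Now let the block be $a\,w_j^+e$, and let $\ell$ be the length of $w_j$. Then $k=\ell+1$, and a block $s$ starts at position $\ell$. The word $\tau$ begins with $a\,w_j^+s^{(1)}$. Therefore
$$
f^k(R_{k+i})=C_i,\qquad 0\le i\le\ell+1. \tag{4.2}
$$
Moreover, $f^k(R_{k+\ell+2})$ is a side hole of the copy of $s^{(1)}$ in $C_{\ell+1}$, lying over $S'$.

The map $f$ carries this hole onto the copy of $S'$ in $R_\ell$. By the induction hypothesis, $f^\ell$ carries that copy onto $S'$. One more application of $f$ carries $S'$ onto $\mathbb B$. All these maps are homotheties, so the assertion holds at $k+\ell+2$, where the next block starts. ∎

Let position $i$ lie in the block that starts at $k$. By Lemma 4.2 and (4.2), $f^k$ maps $R_i$ onto $C_{i-k}$ by a homothety, and
$$
\tau_{i-k}=
\begin{cases}
a&\text{if }\sigma_i=s,\\
s^{(1)}&\text{if }\sigma_i=e,\\
\sigma_i&\text{otherwise.}
\end{cases} \tag{4.3}
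$$
In every case, $\sigma_i$ and $\tau_{i-k}$ have the same holes.

**Lemma 4.3.** *The ball $C_k$ is a piece of depth $k$, and the pieces of depth $k+1$ inside it are the holes of its copy of $\tau_k$. On every piece other than the balls $C_k$, the map $f$ is a homothety.*

*Proof.* The first assertion holds for $k=0$ by §4.3. For $k\ge1$, the map $f$ sends $C_k$ properly onto $R_{k-1}$, and the preimages of the holes of $\sigma_{k-1}$ are the holes of $\tau_k$. By (4.3), the iterate $f^{k-1-k'}$ sends $R_{k-1}$ with its holes homothetically onto some $C_{k'}$, $k'<k$, with its holes. The first assertion follows by induction.

Any other piece lies in a side hole of one of the tiles $\tau_k$, and $f$ is a homothety there. ∎

### 4.6. Dilatation

Let $T_k$ be the body of the copy of $\tau_k$ in $C_k$.

**Lemma 4.4.** *The maps $f^k:T_k\to T_0$ have uniformly bounded dilatation.*

*Proof.* Let $k\ge1$ and $\tau_k=y^{(r)}$. On $T_k$ the map $f$ is a copy of $q_r$. It is followed by the homothety in (4.3), which lands on some $T_{k'}$ with $k'<k$. If $r\ge2$, then $\tau_{k'}=y^{(r-1)}$, and we repeat.

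Under our identification of balls, the intervening homotheties are the identity. So after $r$ such steps, the accumulated map is exactly a copy of $q_1\circ\dots\circ q_r$.

If $y=a$ or $y=s$, we have now arrived at $T_0$. If $y=e$, we have arrived at a body whose letter is $s^{(1)}$, and one more step, by the map $q_1$ of the tile $s$, brings us to $T_0$. Lemma 4.1(3) completes the proof. ∎

### 4.7. Proof of Theorem C

Every iterate $f^N$ is quasiregular, so it is enough to bound the dilatation of $Df^N(x)$ for almost every $x$, independently of $N$. Such a bound holds outside $\mathbb B$ by §4.3, and hence also on $T_0$.

Suppose that $x$ lies in a piece of depth $k$ but in no piece of depth $k+1$. By Lemma 4.3, an iterate $f^j$ maps this piece homothetically onto $C_{k-j}$ and takes $x$ into $T_{k-j}$. By Lemma 4.4, $Df^k(x)$ has bounded dilatation.

For $N\ge k$ the required bound follows, because $f^k(x)\in T_0$. For $N<k$ we write
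$$
Df^N(x)=\big[Df^{k-N}(f^Nx)\big]^{-1}Df^k(x).
$$
Both factors have bounded dilatation, by the preceding paragraph applied to $f^N(x)$ and to $x$.

It remains to consider $x\in K_f$. Apart from the countably many preimages of $c$, the orbit of such a point stays in side holes. Then $Df^N(x)$ is a multiple of the identity. Thus $f$ is UQR.

By Lemma 4.3, the critical pieces are the balls $C_k$ with $k\ge1$, each of degree $d$. So $f$ is tame, its only critical component is $\{c\}$, and $c$ is the only branch point in $K_f$. Its local index is $d=2^{n-1}$. By Lemma 3.2, $c$ is not periodic. By Theorem A, $J(f)=K_f$ is a Cantor set.

Finally, (4.2) gives $f^{k+1}(c)=f^k(v)\in C_{\ell+1}$, where the length $\ell$ of $w_j$ can be arbitrarily large. Hence $c$ is recurrent. ∎
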